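# Stochastic ionization through ring crossings: Exact high-frequency thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotically exact threshold for the loss of confining tori of planar hydrogen in a circularly polarized field. It holds at high scaled frequency, for every fixed eccentricity $e<1$, and is exponentially smaller than the prediction of the Chirikov criterion. Noble tori persist up to the threshold. Orbits outside the region they confine ionize with probability tending to one, through a Cauchy random walk in energy.

---

Highly excited hydrogen atoms ionize in microwave fields whose photons carry a small fraction of the binding energy [1]. Classically, the electron escapes by a random wandering of its energy [2], which can start only when the invariant tori enclosing its orbit are gone. For circular polarization the planar problem has two degrees of freedom in the rotating frame, so these tori are true barriers.

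Thresholds for this problem have been estimated by resonance overlap [3,4], by Escande–Doveil renormalization [4], and most accurately by the renormalization map [5,6]. Chandre and Uzer [5] worked numerically, with the eccentricity $e$ frozen as a parameter. They found that the last tori between the first three resonances are noble, and that the 2/3-rule version of Chirikov's criterion usually locates their breakup well. Applying the rule up to the resonance 40:1, they concluded that only orbits of high eccentricity ionize in their model. For the other orbits the rule diverges exponentially with the order of the resonance, and simulations also show a steep rise of the threshold [7]. For linear polarization, a collision estimate places the ionization of such orbits at a field of order $\Omega^2L^2$, where $\Omega$ is the field frequency and $L$ the angular momentum [8]. To our knowledge no threshold has been proved in this regime, and the constant for circular polarization has not been determined.

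In this article we determine this threshold for the exact Hamiltonian. For principal action $n$, fixed $e<1$ and $\Omega n^3\to\infty$, it is

$$F_c\sim\Psi(e)\,\Omega^2n^2,\qquad 0.316<\frac{\Psi(e)}{1-e^2}<0.427,$$

with $\Psi$ given by a quadrature. We also identify the ionizing set up to vanishing measure, and find the limit law of the ionization process.

The averaged ring potential that we use is the Kramers–Henneberger potential [9], and its phase portrait is known [10,11]. Treating phase-dependent jumps as random variables is an idea from the theory of resonance crossing [12], and we propagate curves in the manner of Dolgopyat's standard pairs [13]. The new ingredients are an exact jump formula at the ring, where averaging fails, and a proof that successive jumps become independent.

***Averaging method.—*** We use two standard results.

(A) *Averaging* [14]. Consider $dw/ds=X(w,s/\varepsilon,\varepsilon)$, with $X$ real analytic and $2\pi$-periodic in its second argument. Let $\phi^s$ be the flow of the average of $X(w,\cdot,0)$. On a complex neighborhood of any compact set, the period map is $P=\phi^{2\pi\varepsilon}+O(\varepsilon^2)$. Consequently $P^k\to\phi^s$ in $C^1$ when $2\pi\varepsilon k\to s$, as long as the averaged orbits stay in a compact part of the domain.

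(B) *Moser's small twist theorem* [15]. Let $(\varphi,y)\mapsto(\varphi+\kappa y+f,\;y+g)$, with $0<\kappa\le1$, be real analytic on a fixed complex neighborhood of an annulus. Suppose that every essential closed curve meets its image. Fix $c>0$ and a compact interval interior to the range of $y$. Let $2\pi\varrho/\kappa$ lie in this interval, with $|q\varrho-j|\ge c\kappa/q^2$ for all integers $j$ and $q\ge1$. If $\sup(|f|+|g|)/\kappa$ is below a constant independent of $\kappa$, there is an analytic invariant curve of rotation number $\varrho$. Its distance from $y=2\pi\varrho/\kappa$ tends to zero with that ratio.

***Model.—*** In atomic units the electron position $x\in\mathbb C$ obeys $\ddot x=-x/|x|^3-F\mathrm e^{i\Omega t}$. This is the system from which Ref. [5] starts, and we make no approximation to it.

Let $\alpha=F/\Omega^2$ and $z=\mathrm e^{i\Omega t}-x/\alpha$. Measuring time in units of $\alpha^{3/2}$, and hence actions in units of $\sqrt\alpha$, we obtain

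$$\ddot z=-\frac{z-\mathrm e^{it/\varepsilon}}{|z-\mathrm e^{it/\varepsilon}|^3},\qquad \varepsilon=\Omega^2F^{-3/2}.\tag{1}$$

The nucleus now runs rapidly around the unit circle, which we call the *ring*. An orbit *ionizes* if it exists for all $t>0$ and $\liminf|z|/t>0$.

Write $z=r\mathrm e^{i\vartheta}$, $p=\dot r$, $\ell=r^2\dot\vartheta$ and $\psi=t/\varepsilon-\vartheta$. The distance to the nucleus and the instantaneous energy are given by

$$\rho^2=(r-1)^2+4r\sin^2(\psi/2),\qquad h=\frac{p^2}2+\frac{\ell^2}{2r^2}-\frac1\rho .$$

Since $\dot\ell=\varepsilon\dot h$, the quantity $\lambda=\ell-\varepsilon h$ is conserved. The energy in the rotating frame is $F^2/2\Omega^2-\Omega\sqrt\alpha\,\lambda$.

Fix $\lambda\ne0$ and use $s=\varepsilon(\psi-\pi)$ as time. Then

$$r'=\frac pD,\qquad p'=\frac{\ell^2r^{-3}+\partial_r\rho^{-1}}{D},\qquad D=1-\frac{\varepsilon\ell}{r^2},\tag{2}$$

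where $\ell$ is the root of $\ell=\lambda+\varepsilon h$ with $D>0$. This system has Hamiltonian $h(r,p,\psi)$. Its return map $P$ to the section $\psi=\pi \pmod{2\pi}$ therefore preserves $dr\wedge dp$.

Away from the ring, the averaged system has Hamiltonian

$$E=\frac{p^2}2+W(r),\qquad W=\frac{\lambda^2}{2r^2}+\Phi(r),\qquad \Phi=-\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\psi}\rho .$$

Let $\mathsf K(k)$ be the complete elliptic integral of modulus $k$. Then $\Phi=-\frac2\pi\mathsf K(r)$ for $r<1$ and $\Phi=-\frac2{\pi r}\mathsf K(1/r)$ for $r>1$. In particular,

$$\Phi(r)=\frac1\pi\log\frac{\pm(r-1)}8+o(1)\quad\text{as } r\to1^\pm,\tag{3}$$

and this remains true in complex sectors around the real axis.

Inside the ring, $W'\le-\lambda^2$. Outside, $r^3W'=G(r)-\lambda^2$, where

$$G=r^3\Phi'=\sum_{j\ge0}(2j+1)\binom{2j}j^2 16^{-j}\,r^{1-2j}.$$

The function $G$ is strictly convex and diverges at $1$ and at $\infty$. Define

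$$\lambda_*^2=\min_{r>1}G,\qquad \lambda_0^2=\min_{r>1}(-2r^2\Phi)=\frac4\pi\min_k\frac{\mathsf K(k)}k .$$

Here $\lambda_*^2=2.3463\ldots$ [11], and tables of $\mathsf K$ give $\lambda_0^2\approx3.158$. The proofs do not use these decimal values.

For $|\lambda|\le\lambda_*$, $W$ increases on $(1,\infty)$. For $|\lambda|>\lambda_*$ it has one local maximum, at $r_-$, followed by one local minimum. We have $W(r_-)<0$ exactly when $|\lambda|<\lambda_0$.

Up to a null set, the half-plane $r>0$ is thus the union of three open sets:

- the *well* $\mathcal W_\lambda=\{r>r_-,\ E<\min(0,W(r_-))\}$, which is empty if $|\lambda|\le\lambda_*$;
- the *free* set $\mathcal F$, whose averaged orbits go to infinity with $E>0$ without meeting the ring;
- the *crossing* set $\mathcal C$, whose averaged orbits reach the ring.

We put $A(\lambda)=\operatorname{area}(\mathcal W_\lambda)/2\pi$ and $E_\lambda=\sup_{r>1}W\ge0$.

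***Thresholds of invariant tori.—*** Call a Jordan curve in the section a *barrier* if no point inside it ionizes. Its *action* is the enclosed area divided by $2\pi$. The section of a confining torus is a barrier. Let $\gamma=(\sqrt5-1)/2$.

**Theorem 1.** *Fix $\lambda\neq0$ and let $\varepsilon\to0$.*

*(a) For each $0<I<A(\lambda)$ and all small $\varepsilon$, the map $P$ has an analytic invariant curve with noble rotation number $1/(M+\gamma)$, $M\in\mathbb N$. It is a barrier, and it converges to the averaged orbit of action $I$ in the well.*

*(b) Barriers contained in a fixed compact rectangle of the half-plane have action at most $A(\lambda)+o(1)$.*

To describe the other orbits, start from a point of $\mathcal C$ with energy $E$. Let it cross the ring alternately in the two directions, and add an independent standard Cauchy variable to its energy at each crossing. Stop at the first outward crossing after which the energy exceeds $E_\lambda$. Let $\Pi_N$ be the probability of stopping at the $N$th crossing. On $\mathcal F$ put $\Pi_0=1$ and $\Pi_N=0$ for $N\geq1$. On the well put all $\Pi_N=0$.

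A nondegenerate symmetric random walk is almost surely unbounded above, so $\sum_N\Pi_N=1$ on $\mathcal C$. On each side of the ring, the restriction of $\Pi_N$ to $\mathcal C$ is a continuous function of $E$.

Let $\mathcal I_N$ be the set of points of the section whose exact orbits ionize after crossing $r=1$ exactly $N$ times.

**Theorem 2.** *Fix $\lambda\ne0$. For every measurable $B$ with compact closure in $r>0$, and every $N\geq0$,*

$$\lim_{\varepsilon\to0}\operatorname{area}(B\cap\mathcal I_N)=\int_B\Pi_N\,dr\,dp .$$

*The area of all ionizing points of $B$ tends to $\operatorname{area}(B\setminus\mathcal W_\lambda)$.*

*For any fixed probability density of initial data $(z,\dot z)$ of Eq. (1), the ionization probability tends to the probability that $(r,p)\notin\mathcal W_\ell$.*

We now translate these statements into a critical field. A Kepler orbit of principal action $n$ and eccentricity $e$ has angular momentum $L=\pm n\sqrt{1-e^2}$ and radial action $n-|L|$. We label tori by these actions, since frequencies are strongly shifted at the fields in question.

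Put $m=\Omega n^3$ and $F=\beta\Omega^2n^2$, and work at rotating-frame energy $F^2/2\Omega^2-\Omega L$. Then

$$\varepsilon=\frac1{m\beta^{3/2}},\qquad\lambda^2=\frac{1-e^2}\beta,$$

and the scaled radial action is $I_0=|\lambda|\,[(1-e^2)^{-1/2}-1]$.

For $\lambda_*\le|\lambda|\le\lambda_0$ we have

$$\frac{A(\lambda)}{|\lambda|}=\frac1\pi\int_1^\infty\Big(\max_{1<y\le r}\Big[\frac1{y^2}-\frac1{r^2}-\frac{2}{\lambda^2}\big(\Phi(r)-\Phi(y)\big)\Big]\Big)^{1/2}dr .\tag{4}$$

Since $\Phi$ increases outside the ring, the integrand increases with $|\lambda|$, strictly where it is positive. It vanishes identically at $\lambda_*$, and at $\lambda_0$ it decays like $r^{-1/2}$. By monotone and dominated convergence, (4) increases continuously and strictly from $0$ to $\infty$ on $[\lambda_*,\lambda_0)$. For $|\lambda|\ge\lambda_0$ the well has infinite area.

There is therefore a unique $\Lambda(e)\in[\lambda_*,\lambda_0)$ with

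$$\frac{A(\Lambda)}{\Lambda}=\frac1{\sqrt{1-e^2}}-1,\qquad\text{and we set}\quad\Psi(e)=\frac{1-e^2}{\Lambda(e)^2}.\tag{5}$$

Comparing $A(\lambda)$ with $I_0$ in Theorems 1 and 2 gives the threshold.

**Corollary.** *Fix $e\in[0,1)$ and $\beta>0$, and let $m\to\infty$. For either sign of $L$:*

1. *If $\beta<\Psi(e)$, noble confining tori with radial action larger than $n-|L|$ exist for all large $m$.*
2. *If $\beta>\Psi(e)$ and $e>0$, then for large $m$ no barrier in a fixed rectangle of the scaled section has radial action as large as $n-|L|$.*
3. *If $\beta\ge(1-e^2)/\lambda_*^2$, the ionizing fraction of every such rectangle tends to one. For circular orbits this condition is $\beta\ge\Psi(0)\approx0.426$.*

In the units $\Omega=1$ of Ref. [5], the threshold near the resonance $m$:1 is thus $F_c\sim\Psi(e)\,m^{2/3}$.

Resonance overlap gives a very different answer. The resonance $m$:1 has half-width $2m(F|\tilde V_m|/3)^{1/2}$ in the principal action, and neighboring resonances are about $m^{-2/3}/3$ apart. Here $\tilde V_m$ is a Fourier coefficient of the Kepler motion. That motion is analytic for $e<1$, so $|\tilde V_{\pm m}|\le C\mathrm e^{-cm}$. The 2/3-rule therefore requires $F\ge c'm^{-10/3}\mathrm e^{cm}$, and overestimates the threshold by an exponentially large factor.

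***Confinement by noble tori.—*** We prove Theorem 1(a). Use action-angle variables $(I,\varphi)$ in the well, and let $\omega_r(I)>0$ be the radial frequency. It is analytic and tends to zero at the edge of the well, so $\omega_r'$ has only isolated zeros.

On a compact annulus where $\omega_r'\neq0$, put $y=\omega_r(I)$. By (A), the map $P$ has the form required in (B), with $\kappa=2\pi\varepsilon$ and $f,g=O(\varepsilon^2)$. Area preservation on the enclosed disc gives the intersection property.

Take $\varrho=1/(M+\gamma)$. The numbers $\varrho/\varepsilon$ are $O(\varepsilon)$-dense in any compact interval of $(0,\infty)$. For $1\le|j|\le q$,

$$|q\varrho-j|=\varrho\,|q-jM-j\gamma|\ge\frac{\varrho}{3q},$$

and the same lower bound is immediate for $j=0$ and for $|j|>q$. So (B) provides the invariant curve.

The map $P$ is a diffeomorphism on the enclosed disc, which is therefore invariant. Hence the curve is a barrier. The isolated values of $I$ with $\omega_r'(I)=0$ are reached by a diagonal argument. ∎

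In particular, for small $\varepsilon$ no point of a given compact subset of the well ionizes.

***Energy jump at the ring.—*** Let $\sigma=+1$ denote the outward direction and $\sigma=-1$ the inward one. For the averaged flow at energy $E$, define two points:

- $Z^-_\sigma(E,s)$ arrives at the ring in direction $\sigma$ after time $s$;
- $Z^+_\sigma(E,s)$ is reached at time $s$ after leaving the ring in direction $\sigma$.

Define $v=v(\varepsilon)>0$ by

$$\frac{v^2}2+\frac{\lambda^2}2+\frac1\pi\log\frac{2\pi\varepsilon v}8=0 .\tag{6}$$

Then $v^2\sim\frac2\pi\log(1/\varepsilon)$, so $v\to\infty$ and $\varepsilon v^2\to0$.

Let $\digamma$ be the digamma function. For $0<\xi<1$, define a chart $\chi_\sigma(\xi,w)=(r,p)$ on the section by

$$r=1+2\pi\sigma\varepsilon v\,(\xi-\tfrac12),\qquad p=\sigma\Big(v+\frac uv\Big),\qquad u=w-\frac{\digamma(1-\xi)}\pi .$$

Its Jacobian is exactly $2\pi\varepsilon$.

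**Lemma.** *Let $Q=[\delta,1-\delta]\times[w_1,w_2]$ with $\delta>0$, and let $2\pi\varepsilon k\to s>0$. Then, in $C^1(Q)$,*

$$P^{-k}\chi_\sigma\to Z_\sigma^-(w,s),\qquad P^{k}\chi_\sigma\to Z^+_\sigma(w-\cot\pi\xi,\,s).\tag{7}$$

*Each limit holds whenever its right side is defined on $Q$, in particular for small $s$. The two orbit segments together cross the ring exactly once, without collision. Among their iterates, only the one of index zero lies in $|r-1|\le\pi\varepsilon v$.*

*Proof.* It suffices to prove the forward limit with energy

$$E_+=u+\digamma(\xi)/\pi .$$

Indeed, the reflection formula $\digamma(1-\xi)-\digamma(\xi)=\pi\cot\pi\xi$ gives $E_+=w-\cot\pi\xi$. The time reversal $(p,\psi)\to(-p,-\psi)$ sends $(\sigma,\xi,u)$ to $(-\sigma,1-\xi,u)$, so the backward energy is $u+\digamma(1-\xi)/\pi=w$. By (A), it also suffices to treat small $s$.

We let $(\xi,u)$ range over a bounded, connected complex neighborhood $\mathcal U$ of the given real set, on which $|\xi|\geq\delta/2$ and $|\arg\xi|<\pi/16$. The time $\psi$ stays real.

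Put $b=r-1$, and let $\hat\psi\in[-\pi,\pi]$ be $\psi$ modulo $2\pi$. Suppose that $|b|\le Cd\le C'$ and $\operatorname{Re}\rho^2\ge c(d^2+\hat\psi^2)$ for some $d>0$. Since $\partial_r\rho=(r-\cos\psi)/\rho$ and $|r-\cos\psi|\le|b|+\hat\psi^2$, we then have

$$|\partial_r^j\rho^{-1}|\le C(d^2+\hat\psi^2)^{-(j+1)/2},\qquad j=0,1,2.\tag{8}$$

*Step 1: the first $K$ turns, with $K$ fixed.* Put $X=\sigma b/(2\pi\varepsilon v)$ and $U=v(\sigma p-v)$. Equation (2) becomes

$$\frac{dX}{d\psi}=\frac{1+U/v^2}{2\pi D},\qquad\frac{dU}{d\psi}=\frac{\sigma\varepsilon v}{D}\big(\ell^2r^{-3}+\partial_r\rho^{-1}\big).$$

As long as $U$ and $\ell$ stay bounded, $D=1+O(\varepsilon)$ and

$$X=\xi-\tfrac12+\frac{\psi-\pi}{2\pi}+o(1).$$

The nucleus passes at $\psi=2\pi(j+1)$, $j\ge0$, when $X=\xi+j+o(1)$. Near these times $\operatorname{Re}b^2\ge c(\varepsilon v)^2$. At all other times $\sin^2(\psi/2)$ is bounded below. Thus (8) holds with $d=\varepsilon v$.

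It follows that $\ell-\lambda=O(1/v)$ and $\int|dU|\le C$. For small $\varepsilon$, this constant $C$ is independent of the bounds assumed on $U$ and $\ell$. Hence those bounds hold throughout the $K$ turns.

In the $j$th passage substitute $\hat\psi=\varepsilon vy$, and put $a=2\pi\sigma(\xi+j)$. By (8) the integrand is dominated by $C/(1+y^2)$. Therefore

$$\Delta U\to-\sigma\int_{-\infty}^\infty\frac{a\,dy}{(a^2+y^2)^{3/2}}=-\frac{2\sigma}a=-\frac1{\pi(\xi+j)} .$$

By (3) and (6), $E=U+\frac1\pi\log X+o(1)$ on the section after $K\ge1$ turns. The energy at that moment is thus

$$E_K=u-\frac1\pi\sum_{j=0}^{K-1}\frac1{\xi+j}+\frac1\pi\log\big(\xi+K-\tfrac12\big)+o(1)=E_++O(1/K)+o(1),\tag{9}$$

uniformly on $\mathcal U$.

*Step 2: leaving the ring.* In this step all constants are independent of $K$ and $\varepsilon$. Consider the sector

$$|\arg(\sigma b)|\le\pi/8,\qquad\varepsilon v\le|b|\le\eta ,$$

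with $\eta$ small. There (8) holds with $d=|b|$.

The function $S(r,\psi)=\int_\pi^\psi(\rho^{-1}+\Phi)\,d\psi'$ is periodic in $\psi$ and vanishes on the section. Integrating (8) gives

$$|\Phi'|+|S_r|\le C/|b|,\qquad|S_{rr}|\le C/|b|^2 .$$

Put $\tilde p=p-\varepsilon S_r$ and $\tilde E=\tilde p^2/2+W(r)$, so that $\tilde E=E$ on the section.

Suppose that $|\tilde E|\le\sup_{\mathcal U}|E_+|+2$. By (3), $\tilde p^2=\frac2\pi\log(1/|b|)+O(1)$. If $\eta$ is small enough, it follows that

$$|\arg(\sigma\tilde p)|\le\pi/32,\qquad 1\le|\tilde p|\le Cv .$$

Moreover, $\ell-\lambda=O(\varepsilon/|b|)$ and $D=1+O(\varepsilon)$.

When $\tilde p$ is differentiated, the term $S_{r\psi}=\partial_r\rho^{-1}+\Phi'$ cancels the oscillating force in (2). We obtain

$$r'=\tilde p+O\Big(\frac\varepsilon{|b|}\Big),\qquad\tilde p'=-W'(r)+O\Big(\frac{\varepsilon|\tilde p|}{|b|^2}\Big),\qquad \tilde E'=O\Big(\frac{\varepsilon|\tilde p|^2}{|b|^2}\Big).\tag{10}$$

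The first equation shows that $|\arg(\sigma r')|\le\pi/16$. So $\sigma b$ cannot leave the sector through its sides. Its real part $R$ is comparable to $|b|$ and satisfies $R'\ge c|\tilde p|$.

After $K$ turns, $R\ge cK\varepsilon v$. The last equation in (10) then gives

$$|\tilde E-E_K|\le C\varepsilon v\int_{cK\varepsilon v}^\infty\frac{dR}{R^2}\le\frac{C}K .\tag{11}$$

For large $K$, (9) and (11) improve the bound assumed on $\tilde E$. That bound therefore holds until $|b|=\eta$. Since $|r'|\le C\sqrt{\log(1/|b|)}$, reaching $|b|=\eta$ takes at least a fixed time $s_1>0$.

*Step 3: convergence.* Fix $0<s<s_1$. At time $2\pi\varepsilon k$ we have $cs\le|b|\le\eta$. The maps $P^k\chi_\sigma$ are therefore holomorphic and uniformly bounded on $\mathcal U$.

For real data, (9)–(11) give

$$\sigma r'=\sqrt{2(\tilde E-W(r))}+O(1/v),\qquad \tilde E=E_++O(1/K)+o(1).$$

Let $\varepsilon\to0$ and then $K\to\infty$. The time needed to reach a given $r$ tends to $\big|\int_1^r dy/\sqrt{2(E_+-W(y))}\big|$. Hence $P^k\chi_\sigma\to Z_\sigma^+(E_+,s)$ at real points. Vitali's theorem upgrades this to $C^1$ convergence.

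Finally, for real data $r$ is monotone near the ring, $\rho$ does not vanish, and $X=\xi-\frac12\pm1+o(1)$ at the iterates of index $\pm1$. This proves the remaining assertions. ∎

If $\xi$ is uniform on $(0,1)$, then $-\cot\pi\xi$ is a standard Cauchy variable. We next show that $\xi$ becomes uniform at every crossing, conditionally on the earlier ones.

***Progress to ionization through ring crossings.—*** On $\mathcal C$, let $\Theta$ be the time that the averaged orbit needs to reach the ring. On each side of the ring, $(\Theta,E)$ are analytic area-preserving coordinates. The point $Z_\sigma^-(E,s)$ has coordinates $(s,E)$.

An averaged orbit that leaves the ring inward always returns. One that leaves outward is free if $E>E_\lambda$. It returns if $E<E_\lambda$, except when it converges to a critical point of $W$, which happens for at most one energy.

Let $T(E)$ be the duration of a returning excursion. It is analytic on each interval of returning energies, because the turning point is simple and $\int dr/\sqrt{2(E-W)}$ is analytic in $E$ near the ring.

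It is also nonconstant. Outside the ring, each such interval has an endpoint where $T\to\infty$. Inside, the bound $W'\le-\lambda^2$ gives $T\le C\sqrt{1-r_0}$, where the turning point $r_0$ tends to $1$ as $E\to-\infty$. Hence

$$T'(E)\ne0\quad\text{for almost every returning energy.}\tag{12}$$

**Proposition.** *Along any sequence $\varepsilon\to0$, let curves $c_\varepsilon$ in the section converge to $c$ in $C^1([y_1,y_2])$. Suppose that for almost every $y$, either $c(y)\in\mathcal F$, or $c(y)\in\mathcal C$ and $(\Theta\circ c)'(y)\ne0$. Then, for every $N\geq 0$,*

$$\liminf_{\varepsilon\to0}\big|\{y:c_\varepsilon(y)\in\mathcal I_N\}\big|\ge\int_{y_1}^{y_2}\Pi_N(c(y))\,dy .$$

*Proof.* We use induction on $N$.

*The case $N=0$.* For $r>1$, the exact equations give $\dot p\ge-(r-1)^{-2}$. So $p^2/2-1/(r-1)$ does not decrease while $p>0$. Once this quantity and $p$ are both positive, the orbit ionizes.

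A free averaged orbit enters this open region in finite time. By (A), so do nearby exact orbits for small $\varepsilon$. Fatou's lemma proves the case $N=0$.

*Reduction for $N\ge1$.* Only points of $\mathcal C$ contribute. We exhaust the relevant open set of parameters by finitely many disjoint short intervals. It is then enough to treat a curve $c=(\Theta(y),E(y))$ with $\Theta'\ne0$, lying in the interior of a compact coordinate rectangle of $\mathcal C$. Let $\sigma$ be its direction of arrival, and fix $\delta>0$.

*Cutting the curve into arcs.* By (7), in the coordinates $(\Theta,E)$,

$$P^{-k}\chi_\sigma(\xi,w)=(2\pi\varepsilon k,\,w)+o(1)\quad\text{in }C^1 .$$

This holds for $\delta\le\xi\le1-\delta$ and $(2\pi\varepsilon k,w)$ in the rectangle. It is uniform in $k$, since (7) holds along every sequence.

Solve the second component for $w$. This gives $w=w_k(\xi,E)=E+o(1)$ in $C^1$. The first component then becomes $\Theta=\theta_k(\xi,E)$, with

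$$\theta_k=2\pi\varepsilon k+o(1),\qquad\partial_E\theta_k=o(1).$$

The Jacobian of $P^{-k}\chi_\sigma$ has absolute value exactly $2\pi\varepsilon$, and it equals $\partial_\xi\theta_k\,\partial_wE$. Area preservation thus yields the finer estimate

$$|\partial_\xi\theta_k|=2\pi\varepsilon\,(1+o(1)).\tag{13}$$

Write $c_\varepsilon=(\Theta_\varepsilon,E_\varepsilon)$ and consider the equation

$$\Theta_\varepsilon(y)=\theta_k(\xi,E_\varepsilon(y)).$$

It has a unique solution $y=y_k(\xi)$ for every $k$ with $2\pi\varepsilon k$ in the range of $\Theta(y)$, apart from $o(1/\varepsilon)$ values near the ends. Put $\bar y_k=y_k(1/2)$. Differentiating and using (13), we find

$$|y_k'(\xi)|=\frac{2\pi\varepsilon\,(1+o(1))}{|\Theta'(\bar y_k)|},\qquad\Theta(\bar y_k)=2\pi\varepsilon k+o(1).\tag{14}$$

The arcs $y_k([\delta,1-\delta])$ are disjoint. Indeed, by the Lemma, $k$ is the first index at which an orbit from the $k$th arc enters $|r-1|\le\pi\varepsilon v$.

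*Following one arc.* The map $P^k$ sends the $k$th arc to the curve $\xi\mapsto\chi_\sigma(\xi,w(\xi))$, where $w(\xi)=w_k(\xi,E_\varepsilon(y_k(\xi)))$. This function is $C^1$-close to the constant $E(\bar y_k)$.

Continue for a further small fixed time $s$. By (7), the arc has then crossed the ring exactly once, and it is $C^1$-close to

$$\xi\mapsto Z_\sigma^+\big(E(\bar y_k)-\cot\pi\xi,\;s\big).\tag{15}$$

For any value $E_*$ in place of $E(\bar y_k)$, the curve (15) satisfies the hypothesis of the Proposition. Almost every point of it is either free or returning. At a returning point, $\Theta=T(E_*-\cot\pi\xi)-s$, whose derivative is nonzero almost everywhere by (12).

By the definition of $\Pi_N$, the integral of $\Pi_{N-1}$ along this curve, over $\delta\le\xi\le1-\delta$, is at least $\Pi_N(E_*)-2\delta$. The induction hypothesis therefore gives

$$\big|\{\xi:c_\varepsilon(y_k(\xi))\in\mathcal I_N\}\big|\ge\Pi_N(E(\bar y_k))-2\delta-o(1).\tag{16}$$

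This bound is uniform in $k$. Otherwise we could select a violating sequence of arcs with $E(\bar y_k)\to E_*$, contradicting the induction hypothesis and the continuity of $\Pi_N$.

*Summation.* Multiply (16) by the density (14) and sum over $k$. The result is a Riemann sum in the variable $\Theta$, which converges to $\int(\Pi_N(c(y))-2\delta)\,dy$. Letting $\delta\to0$ completes the induction. ∎

*Proof of Theorem 2.* Let $B$ be a compact coordinate rectangle in $\mathcal C$. Apply the Proposition to its segments $E=\text{const}$, parametrized by $\Theta$. Fatou's lemma gives

$$\liminf\operatorname{area}(B\cap\mathcal I_N)\ge\int_B\Pi_N .$$

The sets $\mathcal I_N$ are disjoint and $\sum_N\Pi_N=1$. Hence each of these lower bounds is a limit, and the non-ionizing area of $B$ tends to zero.

For small $\varepsilon$, compact subsets of $\mathcal F$ lie in $\mathcal I_0$, and compact subsets of the well contain no ionizing point. The three open sets cover the half-plane up to a null set. Approximation in measure gives the statement for every $B$.

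For the last assertion we may assume, by approximation in $L^1$, that the density is continuous and compactly supported away from $r=0$, $r=1$ and $\ell=0$. Replace $(r,p,\ell,\vartheta)$ by $(r_1,p_1,\lambda,\vartheta)$, where $(r_1,p_1)$ is the first point of the orbit on the section. This change of variables is $O(\varepsilon)$-close to the identity, and its Jacobian is $D=1+O(\varepsilon)$. Apply the result just proved for each $\lambda$, and use dominated convergence. ∎

*Proof of Theorem 1(b).* The interior of a barrier lies in the same rectangle as the barrier, and it contains no ionizing point. By Theorem 2, its area is at most $\operatorname{area}(\mathcal W_\lambda)+o(1)$. ∎

***Conclusion.—*** For the exact planar Hamiltonian, Eq. (5) gives the high-frequency threshold at every fixed eccentricity $e<1$. To leading order it is the same for co-rotating and counter-rotating orbits. Orbits of low and medium eccentricity do ionize, at fields exponentially smaller than the 2/3-rule predicts. Noble tori confine them until the well of the ring potential becomes too small to hold their action. Outside the well, each crossing of the ring changes the energy by a Cauchy variable of scale $\Omega^2/F$ in atomic units.

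These results are asymptotic and come with no rate of convergence. They concern a field of constant amplitude, and they leave the computations of Ref. [5] at the first resonances unchanged. They show that noble tori attain the threshold to leading order, but they do not decide the conjecture that the very last torus is noble [16].
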